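\documentclass[10pt]{amsart}
\usepackage{geometry,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand\bt{{\bar t}}
\newcommand\R{{\mathbb R}}
\newcommand\vp{\varphi}
\newcommand\eps{\varepsilon}
\newcommand\En{{\mathcal E}}
\newcommand\be{{\mathbf e}}
\DeclareMathOperator{\osc}{osc}

\title{Taut Strings of L\'evy Processes: Exact Law and Limit Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schertzer showed that the Brownian taut string in a tube of width $h$ renews at the $h$-extrema of the path, and deduced a Law of Large Numbers (L.L.N.) and a Central Limit Theorem (C.L.T.) for its energy.

We treat every L\'evy process whose maximal jump size $b$ is smaller than $h$. For a cost growing like $|x|^p$, the energy has Gaussian or stable fluctuations according to the value of $\lfloor h/b\rfloor/(p-1)$. Unless the process is compound Poisson with drift, we also find the exact law of the string. This gives formulas for the constants in the L.L.N. and the C.L.T., and a necessary and sufficient condition for the C.L.T.
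\end{abstract}

\maketitle

\section{Introduction and Main Results}

Fix $h>0$. The taut string $\eta_T$ of a c\`adl\`ag path $w$ is the absolutely continuous function that minimizes $\int_0^Tc(\vp'(t))\,dt$, for all convex $c$ at once, under the constraints
\begin{equation}\label{min}
\vp(0)=w(0),\qquad \vp(T)=w(T-),\qquad |\vp-w|\le h/2\ \mbox{ on }[0,T).
\end{equation}
We study its energy $\En_T=\int_0^Tc(\eta_T'(t))\,dt$, where from now on $c$ is any locally bounded Borel function.

For Brownian motion, Lifshits and Setterqvist \cite{LS15} proved a L.L.N. for the quadratic energy. Schertzer \cite{S18} linked the string to the $h$-extrema of Neveu and Pitman \cite{NP89}. For $c$ of polynomial growth, he obtained a L.L.N. and a C.L.T., with constants given by moments of one renewal cycle. Lifshits and Podchishchailov \cite{LP24} then computed the limiting distribution of $\eta_T'$, and hence the constant in the L.L.N. Their idea, which we borrow, is to consider all the tilted paths $w(t)-st$; they apply to these paths the results of \cite{LM13} on truncated variation. The Brownian L.L.N. was carried over to random walks in \cite{LSi21}.

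Here the path is a non-deterministic two-sided L\'evy process $X$ with L\'evy measure $\Pi$. Let $b$ be the supremum of $|z|$ over the support of $\Pi$, with $b=0$ if $\Pi=0$. \emph{We assume throughout that $b<h$.} If $b>h$, no continuous function satisfies \eqref{min} for large $T$. The boundary case $b=h$ is not treated.

For a path $w$, write $w^s(t)=w(t)-st$ and $\osc_Iw=\sup_Iw-\inf_Iw$. Let $w_\wedge(t)$ and $w_\vee(t)$ be the smaller and the larger of $w(t-)$ and $w(t)$. A continuous function with $|\vp-w|\le h/2$ on an interval has an \emph{upper contact} where $\vp=w_\wedge+h/2$, and a \emph{lower contact} where $\vp=w_\vee-h/2$. It is \emph{taut} if, inside the interval, it is locally concave away from its upper contacts and locally convex away from its lower contacts. The Appendix shows that $\eta_T$ exists and is taut.

Let $J$ be the nonempty open interval of slopes $s$ for which $X^s$ is not monotone. Call $s\in J$ \emph{regular} if $X^s$ is not compound Poisson; this excludes at most one slope. For regular $s$, set $t_0=0$ and
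$$
t_{2n+1}=\inf\{t>t_{2n}: X^s_t-\inf_{[t_{2n},t]}X^s>h\},\qquad
t_{2n+2}=\inf\{t>t_{2n+1}: \sup_{[t_{2n+1},t]}X^s-X^s_t>h\}.
$$
Let $\bt_n$ be the time of the infimum ($n$ odd) or supremum ($n$ even) of $X^s$ on $[t_{n-1},t_n]$. Put
$$
d_+(s)=E(t_1),\qquad d_-(s)=E(t_2-t_1),\qquad \omega(s)=1/(d_+(s)+d_-(s)).
$$
Our first result adapts Theorem 1.1 of \cite{S18}. Independence between $h$-extrema was already known for Brownian motion with drift \cite{F09} and has been used for spectrally negative processes \cite{V16}.

\begin{theorem}\label{renewal}
Almost surely there is a unique taut function $\eta$ for $X$ on $\R$. Its right derivative $u$ is stationary and ergodic. If $s$ is regular, then a.s., for all $n\ge2$,
\begin{enumerate}
\item $\eta_T=\eta$ on $[\bt_2,\bt_n]$ whenever $T>t_n$;
\item $(-1)^{n+1}(u-s)>0$ on $(\bt_n,\bt_{n+1})$.
\end{enumerate}
The pieces $(u(\bt_n+t);\,0\le t<\bt_{n+1}-\bt_n)$, $n\ge2$, are independent, and their law depends only on the parity of $n$.
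\end{theorem}

Let $\nu$ be the law of $u(0)$, and let $m=\int c\,d\nu$ when this is defined. The length and the energy of a cycle are
$$
\tau=\bt_5-\bt_3,\qquad Y=\int_{\bt_3}^{\bt_5}c(u(t))\,dt .
$$
For Brownian motion and $c$ of polynomial growth, $Y$ has all moments \cite{S18}. This fails as soon as there are jumps, because a few jumps in quick succession can cross the tube.

\begin{theorem}\label{phase}
Suppose that $b>0$ and that $c(x)\sim|x|^p$ as $|x|\to\infty$, with $p>1$. Define
$$
N=\Big\lfloor\frac hb\Big\rfloor,\qquad\alpha=\frac N{p-1},\qquad
K=\frac1{N!}\int\big(|z_0+\dots+z_N|-h\big)_+^{p\alpha}\,\Pi(dz_0)\cdots\Pi(dz_N).
$$
\begin{enumerate}
\item $0<K<\infty$, and $P(Y>x)\sim E(\tau)Kx^{-\alpha}$ as $x\to\infty$.
\item $\En_T/T\to m$ in probability, and $m<\infty$ if and only if $\alpha>1$. When $h\ne2b$, the ratio converges a.s. to a finite limit if and only if $p-1<\lfloor h/(2b)\rfloor$.
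\item Let ${\mathcal Z}$ be standard normal and $\sigma^2=E((Y-m\tau)^2)/E(\tau)$. In distribution,
$$
\frac{\En_T-mT}{\sigma\sqrt T}\to{\mathcal Z}\ \ (\alpha>2),\qquad
\frac{\En_T-mT}{\sqrt{KT\log T}}\to{\mathcal Z}\ \ (\alpha=2),\qquad
\frac{\En_T-a_T}{(KT)^{1/\alpha}}\to{\mathcal S}_\alpha\ \ (\alpha<2).
$$
Here ${\mathcal S}_\alpha$ is stable with L\'evy measure $\alpha x^{-\alpha-1}dx$ on $(0,\infty)$. The centering is $a_T=mT$ if $\alpha>1$, $a_T=0$ if $\alpha<1$, and $a_T=TE(Y;Y\le KT)/E(\tau)\sim KT\log T$ if $\alpha=1$.
\end{enumerate}
\end{theorem}

Thus the quadratic energy grows like $KT\log T$ for $b<h<2b$. It has fluctuations of order $\sqrt{T\log T}$ for $2b\le h<3b$, and it obeys the usual C.L.T. exactly when $h\ge3b$.

To compute $m$ and $\sigma^2$ we describe the whole string. A \emph{face} is a maximal interval on which $\eta$ is linear. It is a \emph{peak} (type $+$) if $u$ is smaller just before and just after it, a \emph{trough} (type $-$) if $u$ is larger there, and \emph{ordinary} (type $0$) otherwise. As in \cite{PU12}, we impose
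\begin{equation}\tag{CD}
X\mbox{ is not a compound Poisson process with drift.}
\end{equation}
Equivalently, $X_t$ has no atom for $t>0$.

When the set $\{s:\osc_{[0,t]}X^s\le h\}$ is nonempty, let $A_t^+$ be its smallest and $A_t^-$ its largest element. Let $L_t^\pm$ be the distance between the times of the infimum and the supremum of $X^{A_t^\pm}$ on $[0,t]$. On $J\times(0,\infty)$ define
\begin{gather*}
\gamma(ds,d\ell)=\frac{d\ell}\ell\,P\big(X_\ell/\ell\in ds,\ \osc_{[0,\ell]}X^{X_\ell/\ell}\le h\big),\qquad M_0=2\omega(s)\gamma,\\
M_\pm(ds,d\ell)=\frac1{d_\mp(s)^2}\int_0^\infty P(A^\pm_t\in ds,\ L_t^\pm\in d\ell)\,dt .
\end{gather*}

\begin{theorem}\label{law}
Assume \textup{(CD)}. The faces cover almost every time, and $M_\epsilon$ is the mean measure, per unit time, of the slopes and lengths of the faces of type $\epsilon$. From time $\bt_3$ on, $\eta$ is generated by the following rule, started in the state $(s,+)$.

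In the state $(v,\pm)$, take two new independent Poisson processes with intensities $\gamma$ and $M_\pm/\omega$. Move the slope from $v$ in the direction $\pm$ until it meets a point $(S,L)$ of the second process. Lay down as faces the points of the first process met on the way, in order, and then the face $(S,L)$. Continue from the state $(S,\mp)$.
\end{theorem}

This is a two-barrier counterpart of the Poisson description of convex minorants due to Groeneboom \cite{G83} and to Pitman and Uribe Bravo \cite{PU12}. Our proof uses the latter.

\begin{theorem}\label{constants}
Assume \textup{(CD)}. Then $\nu(ds)=\int_{\ell>0}\ell\,(M_0+M_++M_-)(ds,d\ell)$. For $c\in L^1(\nu)$, put
$$
g(s)=\frac1{\omega(s)}\int_{(s,\infty)}(c-m)\,d\nu,\qquad
\sigma^2=\sum_{\epsilon\in\{-1,0,1\}}\int\big(\ell\,(c(s)-m)-\epsilon g(s)\big)^2M_\epsilon(ds,d\ell).
$$
Then $\En_T/T\to m$ in probability, and $\sigma^2=E((Y-m\tau)^2)/E(\tau)$ in $[0,\infty]$. The family $(\En_T-mT)/\sqrt T$ is tight as $T\to\infty$ if and only if $\sigma^2<\infty$. In that case it converges in distribution to $\sigma{\mathcal Z}$.
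\end{theorem}

Compound Poisson processes with drift are covered by Theorems \ref{renewal} and \ref{phase}, but for them we obtain $m$ and $\sigma^2$ only in terms of the cycle.

\bigskip

{\bf Outline of the paper.} Section \ref{s:renewal} establishes the renewal structure. Section \ref{s:phase} derives Theorem \ref{phase} from the tail estimates of Section \ref{s:tail}. Sections \ref{s:law} and \ref{s:var} prove Theorems \ref{law} and \ref{constants}. The deterministic facts are in the Appendix.

\section{Proof of Theorem \ref{renewal}}\label{s:renewal}

The value of a local minimum or maximum of $w$ is understood as $w_\wedge$ or $w_\vee$. Endpoints of the time interval may be local extrema.

\begin{lemma}\label{ties}
\textup{(1)} If $s$ is regular, then a.s. no two distinct times of local extremum of $X^s$ on $[0,\infty)$ have values differing by $0$ or $h$.

\textup{(2)} Assume \textup{(CD)} and fix $t$. Almost surely, there is no $s$ for which three distinct times of local extremum of $X^s$ on $[0,t]$ have values differing pairwise by $0$ or $h$.
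\end{lemma}

\begin{proof}
Assume (CD). The values in question are extremal values $f_i(s)$ of $X^s$ on disjoint compact intervals $I_1<I_2<I_3$ with endpoints in ${\mathbb Q}\cup\{t\}$. The difference $f_2(s)-f_1(s)$ is the atomless increment of $X$ across the first gap plus an independent variable. This gives (1).

The map $s\mapsto f_2(s)-f_1(s)$ is strictly decreasing. So a tie between $f_1$ and $f_2$ determines $s$ from the path up to the end of $I_2$. The same argument with the second gap gives (2).

If (CD) fails, $X^s$ is compound Poisson with nonzero drift, and its local extrema are at jump times or at $0$. Given the jump sizes, the difference of two such values is a constant plus a nonzero multiple of a gamma variable. This gives (1) again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{renewal}]
{\bf Step 1.} Put $w=X^s$. Since $w$ is not monotone, it has increments above $h$, and increments below $-h$, with positive probability. Hence $t_n-t_{n-1}$ has an exponential moment. By Lemma \ref{ties}, $\bt_n$ is well defined.

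For $n\ge2$, $\bt_n$ is an $h$-minimum ($n$ odd) or an $h$-maximum ($n$ even) in the sense of Proposition \ref{knot}. If $T>t_n$, the points $a,a'$ of that definition can be taken in $[0,T)$. So all taut functions on $[0,T)$ have the same contacts at $\bt_2,\dots,\bt_n$, and they agree in between by Proposition \ref{det}(1).

There are $h$-extrema arbitrarily far away in both directions. Therefore the strings on $[-k,k]$ stabilize on compact sets to a taut function $\eta$, which is unique by Proposition \ref{det}(1). Since $u$ is a shift-equivariant function of the increments of $X$, it is stationary and ergodic. Item (1) follows too.

{\bf Step 2.} The endpoints of a face of slope $s$ would be local extrema of $w$ with values differing by $0$ or $h$. So there is no such face. Let $n\ge3$ be odd. By construction,
\begin{equation}\label{nofall}
w\mbox{ has no fall larger than $h$ on }[\bt_n,t_{n+1}).
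\end{equation}
By Proposition \ref{knot}, $u\ge s$ just after $\bt_n$ and just before $\bt_{n+1}$. A component of $\{u<s\}$ in between would contradict \eqref{nofall}, by Proposition \ref{det}(3). As $u$ is locally monotone, (2) follows. Even $n$ is symmetric.

{\bf Step 3.} At an $h$-extremum $\rho$, let $z$ be the extremal value of $X$, that is, $X_\wedge(\rho)$ or $X_\vee(\rho)$. The \emph{past} consists of $\rho$ and $(X_t-z)_{t<\rho}$. The \emph{future} is $(X_{\rho+t}-z)_{t\ge0}$. We claim that they are independent at $\bt_1$; this is a form of splitting at the minimum \cite{GP80}.

Sample $w$ on $2^{-j}{\mathbb Z}$. The discrete version of $\bt_1$ equals $k$ if and only if two conditions hold. First, $k$ is a strict record minimum with no rise larger than $h$ before it. Second, the walk then rises by more than $h$ before going below its value at $k$. The two conditions involve disjoint sets of increments, so the discrete past and future are independent. As $j\to\infty$, the discrete versions of $t_1$, $\bt_1$ and $z$ converge a.s., because the minimum is unique. The two paths converge at almost every time. This proves the claim.

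By the strong Markov property at $t_{n-1}$, the future at $\bt_n$ is independent of the past. Its law is $Q_s^+$ for odd $n$ and $Q_s^-$ for even $n$, say. By Proposition \ref{det}(1), for $n\ge2$ the past determines $u$ before $\bt_n$, and the future determines $u$ after $\bt_n$. This proves the last assertion.
\end{proof}

Let ${\mathcal G}_s^\pm$ be the sets of times at which $u$ crosses $s$ upwards and downwards. Start the construction at time $-k$, sum over $n\ge2$, and let $k\to\infty$. For nonnegative $F$ and $H$ we get
\begin{equation}\label{regen}
E\sum_{\rho\in{\mathcal G}_s^\pm}F(\mbox{past at }\rho)\,H(\mbox{future at }\rho)=Q_s^\pm(H)\ E\sum_{\rho\in{\mathcal G}_s^\pm}F(\mbox{past at }\rho).
\end{equation}
So the string regenerates at any crossing of a regular level that is selected on the basis of the past.

The sequences $\bt_n/n$ and $t_n/n$ have the same limit. Hence $E(\tau)=1/\omega(s)$, and $\omega(s)$ is the rate of upcrossings of $s$. Comparing the strong law with the ergodic theorem gives the \emph{cycle formula}: the mean of a nonnegative additive quantity over one cycle is $E(\tau)$ times its mean per unit time. In particular $E(Y)=mE(\tau)$.

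\section{Proof of Theorem \ref{phase}}\label{s:phase}

Let $(\tau_i,Y_i)$, $i\ge1$, be the i.i.d. lengths and energies of the cycles $[\bt_{2i+1},\bt_{2i+3}]$.

\begin{lemma}\label{transfer}
Let $c$ be locally bounded and $k=\lfloor T/E(\tau)\rfloor$. As $T\to\infty$:
\begin{enumerate}
\item $\En_T-\int_0^Tc(u)$ is tight;
\item if $c\in L^1(\nu)$, then $\En_T-mT=\sum_{i\le k}(Y_i-m\tau_i)+o_P(\sqrt T)$;
\item if $E|Y|^\theta<\infty$ for some $\theta\in(0,1)$, then $\En_T=\sum_{i\le k}Y_i+O_P(T^{1/(2\theta)})$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $T>t_2$, the restriction of $\eta_T$ to $[0,\bt_2]$ is Lipschitz and does not depend on $T$. So the error at the left end is eventually constant. The error at the right end has the same law, by time reversal. This proves (1).

The contribution of the cycle straddling $T$ is tight, by stationarity. The number of cycles completed by time $T$ is $k+O_P(\sqrt T)$. Finally, the maximal partial sum of $n$ consecutive terms is $o_P(n)$ for centered terms, and $O_P(n^{1/\theta})$ under the assumption of (3).
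\end{proof}

Item (1) of Theorem \ref{phase} is proved in Section \ref{s:tail}; we take it for granted here. We have $Y\ge-C\tau$, and $\tau$ has an exponential moment. So for $\alpha>1$, the variable $Y-m\tau$ has the same right tail as $Y$ and a negligible left tail. In particular it is not constant.

Item (3) now follows from Lemma \ref{transfer} and the classical limit theorems for i.i.d. sums \cite[Chapter XVII]{Fe71}. For $\alpha\le1$ we take $\theta\in(\alpha/2,\alpha)$. For $\alpha=2$, the second moment truncated at $x$ is asymptotic to $2E(\tau)K\log x$. The first sentence of item (2) follows from Lemma \ref{transfer}(1) and the ergodic theorem.

It remains to discuss a.s. convergence. Subtracting a drift from $X$ and translating $c$, we assume here and in Section \ref{s:tail} that the regular slope is $s=0$. Put $N'=\lfloor h/(2b)\rfloor$.

Suppose that $p-1<N'$ and $h\neq 2b$. Then $h/2>b$ and $\alpha>1$. It suffices to show that
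$$
R_n=\sup_{t_n<T\le t_{n+1}}\int_{\bt_n}^T|c(\eta_T')|=o(n)\quad\mbox{a.s.}
$$
Take $n$ odd, say. By \eqref{nofall} and Proposition \ref{det}(3), $\eta_T$ is first nondecreasing and then nonincreasing on $[\bt_n,T]$. So its variation there is at most $2(O_n+h)$, where $O_n=\osc_{[t_{n-1},t_{n+1}]}X$.

A component of $\{|\eta_T'|>\lambda\}$ in $[\bt_n,T]$ starts at a contact. It ends either at the opposite contact or at $T$, where $\eta_T=X_{T-}$. Hence $|\eta_T'|\le S_n$ on this interval, where $S_n$ is the supremum of $(|X_t-X_r|-h/2)_+/(t-r)$ over $t_{n-1}\le r<t\le t_{n+1}$. Thus
$$
R_n\le C(t_{n+1}-t_{n-1})+CS_n^{p-1}(O_n+h).
$$
The law of this bound depends only on the parity of $n$. Lemma \ref{steep} below, applied with width $h/2$, gives $P(S_n>\lambda)\le\lambda^{-N'+o(1)}$. Since $O_n$ has all moments, the bound is integrable, and so $R_n=o(n)$ a.s.

Suppose now that $p-1\ge N'$. Choose $\theta>0$ with $(N'+1)b>h/2+2\theta$. Using $N'+1$ jumps of nearly maximal size, we get $P(|X_t|>h/2+\theta)\ge C^{-1}t^{N'+1}$ for small $t$. So with probability at least $C^{-1}t^{N'}$, the interval $[n,n+1]$ contains some $[T-t,T]$ with $|X_{T-}-X_{T-t}|>h/2+\theta$. In that case $\int_{T-t}^T|\eta_T'|^p\ge\theta^pt^{1-p}$ by Jensen's inequality. Take $t^{1-p}=n\log n$. The resulting events are independent and their probabilities are not summable. Hence $\limsup\En_T/T=\infty$ a.s. \qed

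\section{Tail Estimates}\label{s:tail}

Let $\tilde X$ be $X$ with its jumps of modulus larger than $\delta$ removed. We call these jumps \emph{big}. For bounded $\delta$, they occur at rate at most $C\delta^{-2}$, and $|E(\tilde X_1)|\le C/\delta$. Doob's inequality and the strong Markov property give
\begin{equation}\label{small}
P\big(\sup_{[0,t]}|\tilde X|>z\big)\le C\,\frac{t+t^2\delta^{-2}}{z^2},\qquad
P\big(\osc_{[0,t]}\tilde X>4j\delta\big)\le P\big(\sup_{[0,t]}|\tilde X|>\delta\big)^j .
\end{equation}
Call an interval $[r,t]$ \emph{$\lambda$-steep} if $|X_t-X_r|>h+\lambda(t-r)$.

\begin{lemma}\label{steep}
Let $1\le R\le\log^3\lambda$. As $\lambda\to\infty$, the interval $[0,R]$ contains a $\lambda$-steep interval with probability at most $\lambda^{-N+o(1)}$. It contains two non-overlapping ones with probability at most $\lambda^{-2N+o(1)}$.
\end{lemma}

\begin{proof}
Take $\delta=b/(4N+4)$. We distinguish whether $[0,t]$ contains more than $N$, exactly $N$, or fewer than $N$ big jumps. In the last case, $\osc X>h$ forces $\osc\tilde X>b$. By \eqref{small}, for $t\le1$ and $z>0$,
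$$
P(\osc_{[0,t]}X>h+z)\le Ct^{N+1}+Ct^N\min\big(1,\,t/(h-Nb+z)^2\big).
$$
Fix $\kappa\in(0,1)$. A steep interval longer than $\lambda^{-1+\kappa}$ forces $\osc_{[0,R]}X>\lambda^\kappa$. This has probability smaller than any power of $\lambda$, because $X$ has all moments.

An interval of length in $(t/4,t/2]$ lies in one of $O(R/t)$ fixed intervals of length $t$. So the remaining probability is at most
$$
CR\sum_t\Big(t^N+t^{N-1}\min\big(1,\,t/(h-Nb+\lambda t/4)^2\big)\Big),
$$
the sum being over dyadic $t\le4\lambda^{-1+\kappa}$. If $h>Nb$, the sum is $O(\lambda^{-N(1-\kappa)})$. If $h=Nb$, then $N\ge2$ and the second term is $t^{N-2}\min(t,16\lambda^{-2})$, so the sum is $O(\lambda^{-N(1-\kappa)}\log\lambda)$. As $\kappa$ is arbitrary, the first claim follows.

For the second claim, apply the strong Markov property at the infimum of the right ends of the steep intervals.
\end{proof}

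\begin{proof}[Proof of Theorem \ref{phase}(1)]
Write $\Sigma=z_0+\dots+z_N$. We have $K>0$ because $(N+1)b>h$. If $|\Sigma|>h$, then all the $z_i$ have the same sign, $|z_i|\ge|\Sigma|-Nb$, and at most one of them has $|z_i|\le b/2$. This gives $K<\infty$ when $h>Nb$. It also does so when $h=Nb$, since then $p\alpha>N\ge2$.

Let $\mu=E(\tau)$ and $x=y^{p-1}$, so that $x^{-\alpha}=y^{-N}$. Fix a small $\theta>0$ and $0<\kappa<1/(4N+8)$, and set
$$
k=\lceil\log^2y\rceil,\quad\lambda=y^{1-\kappa},\quad\Delta=y^{-1+2\kappa},\quad\delta=y^{-\kappa},\quad\eps=4(N+2)\delta .
$$
Let $U$ be the union of the first $k$ cycles, and let $W=[0,2\mu k]$.

{\bf Step 1.} Outside an event of probability $o(y^{-N})$, the following hold.
\begin{enumerate}
\item[(a)] $[\theta k,(\mu-\theta)k]\subset U\subset[0,(\mu+\theta)k]$, and $\osc_WX\le y^{\kappa\min(1,p-1)/2}$.
\item[(b)] $W$ contains no $y^{1+\kappa/(2p-2)}$-steep interval, and no two non-overlapping $\lambda$-steep intervals.
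\item[(c)] On each subinterval of $W$ of length $\Delta$, there are at most $N+1$ big jumps and $\osc\tilde X\le\eps$.
\end{enumerate}
Item (a) follows from Cram\'er's bound and the moments of $X$. Item (b) follows from Lemma \ref{steep}. By \eqref{small}, (c) fails with probability $O(k\Delta^{-1}(\Delta\delta^{-2})^{N+2})=o(y^{-N})$. From now on we assume (a)--(c).

{\bf Step 2.} On $U$, the string has $2k$ monotone stretches, each of height at most $\osc_WX$. Therefore
$$
\int_U(1+|u|^p)1_{\{|u|\le\lambda\}}\le|U|+2k\lambda^{p-1}\osc_WX=o(x).
$$
By Proposition \ref{det}(3), each component of $\{|u|>\lambda\}$ yields a $\lambda$-steep interval, after moving its ends slightly to the left if necessary. So $U$ contains at most one such component. It lies in a single cycle, and its length is at most $\osc_WX/\lambda<\Delta/2$. In the same way, (b) gives
\begin{equation}\label{supu}
\eps\sup_U|u|^{p-1}=o(x).
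\end{equation}
Let ${\mathcal A}$ be the integral of $|u|^p$ over this component, or $0$ if there is none. Then
\begin{equation}\label{maxY}
\max_{i\le k}Y_i=(1+o(1)){\mathcal A}+o(x),\qquad\int_U|u|^p={\mathcal A}+o(x).
\end{equation}

{\bf Step 3: lower bound.} Cut $[\theta k,(\mu-\theta)k]$ into intervals of length $\Delta$. Call such an interval successful if it contains exactly $N+1$ big jumps, at times $r_0<\dots<r_N$ and with sum $\Sigma$, and if
$$
(|\Sigma|-h-\eps)_+^p>(1+\theta)\,x\,(r_N-r_0)^{p-1}.
$$
In that case $|\eta(r_N)-\eta(r_0)|\ge|\Sigma|-h-\eps$. Jensen's inequality and \eqref{maxY} then give $\max Y_i>x$.

The set $\{0<r_1<\dots<r_N<r\}$ has volume $r^N/N!$. Also $\Delta\delta^{-2}\to0$, and success forces $r_N-r_0=O(1/y)=o(\Delta)$. So each interval is successful with probability $(1+o(1))\Delta K((1+\theta)x)^{-\alpha}$, independently of the others. Hence
$$
P(\max_{i\le k}Y_i>x)\ge(1+o(1))(\mu-2\theta)\,kK((1+\theta)x)^{-\alpha}.
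$$

{\bf Step 4: upper bound.} Suppose that $\max Y_i>x$. Let $a<a'$ be the ends of the component, on which $u>\lambda$, say. Put
$$
H=\eta(a')-\eta(a)=X_\vee(a')-X_\wedge(a)-h .
$$
Since ${\mathcal A}\le H\sup_U|u|^{p-1}$, \eqref{supu} forces $H>2\eps$. So the increment $X_\vee(a')-X_\wedge(a)$ includes exactly $N+1$ big jumps. Let $r_0<\dots<r_N$ be their times and $\Sigma$ their sum. Then $\Sigma-h\ge H-\eps>\eps$ and $H\le\Sigma-h+\eps$.

Because $Nb\le h$, the lower boundary of the tube is at most $\eta(a)+\eps$ on $(a,r_N)$. Likewise the upper boundary is at least $\eta(a')-\eps$ on $(r_0,a')$. Moreover $\eta(r_0)\le\eta(a)+\eps$ and $\eta(r_N)\ge\eta(a')-\eps$.

Let $(v,v')\subset(r_0,r_N)$ be the interval on which $\eta(a)+\eps<\eta<\eta(a')-\eps$. There is no upper contact in $(r_0,v')$ and no lower contact in $(v,r_N)$. So $\eta$ is concave on the first interval and convex on the second. It follows that on $(v,v')$ the slope $u$ equals its minimum over $(r_0,r_N)$, which is at most $H/(r_N-r_0)$. On the rest of $(a,a')$, $\eta$ increases by $2\eps$. By \eqref{supu},
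$$
{\mathcal A}\le(\Sigma-h+\eps)^p\,(r_N-r_0)^{1-p}+o(x).
$$
So there are $N+1$ jumps with $r_0\in[0,(\mu+\theta)k]$, $|\Sigma|-h>\eps$, and $(|\Sigma|-h+\eps)^p>(1-\theta)x(r_N-r_0)^{p-1}$. The expected number of such tuples is
$$
(\mu+\theta)k\,((1-\theta)x)^{-\alpha}\,\frac1{N!}\int1_{\{|\Sigma|-h>\eps\}}(|\Sigma|-h+\eps)^{p\alpha}\,d\Pi^{\otimes(N+1)} .
$$
By dominated convergence, the last integral divided by $N!$ tends to $K$.

Letting $\theta\to0$ in Steps 3 and 4, we obtain $1-(1-P(Y>x))^k\sim\mu kKx^{-\alpha}$. The right side tends to $0$, so $P(Y>x)\sim\mu Kx^{-\alpha}$.
\end{proof}

\section{Proof of Theorem \ref{law}}\label{s:law}

Under (CD), every $s\in J$ is regular. The two contact sets are closed and disjoint. So $u$ changes direction finitely often on compact sets, each time along a peak or a trough. Along a peak of slope $v$ the path $X^v$ rises by $h$, and along a trough it falls by $h$. Hence $u$ takes its values in $J$.

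We use the following result, obtained by combining Proposition 1, Corollary 2 and Theorem 4 of \cite{PU12}.

\begin{prop}[Pitman and Uribe Bravo]\label{PU}
Assume \textup{(CD)}. Let $\be$ be an independent standard exponential time, and let $C$ be the convex minorant of $X$ on $[0,\be]$. The faces of $C$ cover almost all of $[0,\be]$. Marked by slope, length and excursion of $X-C$, they form a Poisson process. The length $\ell$, the slope, and the height of the excursion have intensity
$$
e^{-\ell}\,\frac{d\ell}\ell\ P\big((X_\ell/\ell,\ \osc_{[0,\ell]}X^{X_\ell/\ell})\in\cdot\,\big).
$$
\end{prop}

The path is recovered by concatenating the marked faces in the order of their slopes. The same statements hold for the concave majorant.

\subsection{The ordinary faces}
Under $Q_s^+$, let $(S,L)$ be the slope and the length of the first peak.

\begin{lemma}\label{passage}
Let $s<s'$ be in $J$. Then $Q_s^+(S>s')>0$. Given $S>s'$, the string between the crossings of $s$ and $s'$ is made of faces that form a Poisson process of intensity $\gamma$ on $(s,s')\times(0,\infty)$.
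\end{lemma}

\begin{proof}
Let $\rho\le\rho'$ be the times of the infima of $X^s$ and $X^{s'}$ on $[0,\be]$. Let $B$ be the intersection of the following three events:
\begin{itemize}
\item $X^s$ exceeds $X^s_\wedge(\rho)+h$ somewhere in $[0,\rho)$;
\item $X-C\le h$ on $(\rho,\rho')$;
\item $X^{s'}$ exceeds $X^{s'}_\wedge(\rho')+h$ somewhere in $(\rho',\be)$.
\end{itemize}
They depend on the faces of $C$ with slopes below $s$, in $(s,s')$, and above $s'$, so they are independent. The first and third have positive probability because $s,s'\in J$. So does the second: excursions higher than $h$ have finite intensity, since $P(\osc_{[0,\ell]}X>h/2)=O(\ell)$. Given $B$, the faces of $C$ in $[\rho,\rho']$ are Poisson with intensity $e^{-\ell}\gamma$.

On $B$, the times $\rho$ and $\rho'$ are $h$-minima of $X^s$ and $X^{s'}$, and $C+h/2$ is taut on $(\rho,\rho')$. Hence $\eta=C+h/2$ there. Call $[a,a']$ a \emph{passage} if $a\in{\mathcal G}_s^+$, $a'\in{\mathcal G}^+_{s'}$, and $u$ is nondecreasing in between. We have shown that $[\rho,\rho']$ is a passage on $B$.

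Conversely, let $[a,a']$ be a passage. On it, $\eta-h/2$ is a convex minorant of $X$ with slopes in $[s,s']$, and it touches $X_\wedge$ at both ends. Therefore $B\cap\{\rho=a,\,\rho'=a'\}$ occurs if and only if
\begin{enumerate}
\item[(i)] $a>0$, and on $[0,a)$ the path $X^s-X^s_\wedge(a)$ is nonnegative and exceeds $h$ somewhere;
\item[(ii)] $\be>a'$, and on $(a',\be)$ the path $X^{s'}-X^{s'}_\wedge(a')$ is nonnegative and exceeds $h$ somewhere.
\end{enumerate}
Condition (i) concerns the past at $a$. Given $X$, condition (ii) has probability $e^{-a}e^{-\zeta}$ times a function of the future at $a'$, where $\zeta=a'-a$.

Let $F\ge0$ be a functional of the piece of string over the passage. Sum over passages, and apply \eqref{regen} first at level $s'$ and then at level $s$. This gives
$$
E(F;B)=\kappa\,Q_s^+(Fe^{-\zeta};\,S>s'),
$$
with $\kappa$ not depending on $F$. Taking $F=1$ shows that $0<\kappa<\infty$ and $Q_s^+(S>s')>0$. Now replace $F$ by $Fe^\zeta$. The conditional law given $S>s'$ is thus the Poisson law of intensity $e^{-\ell}\gamma$, weighted by $\exp(\sum\ell)$ and normalized. This is the Poisson law of intensity $\gamma$.
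\end{proof}

\subsection{The Markov property}
By \eqref{regen}, on $\{S>s'\}$ the string after the crossing of $s'$ has law $Q_{s'}^+$ and is independent of what precedes. Also, $S$ has no atom, since a fixed slope is a.s. not the slope of a face. Hence the hazard measure
$$
\beta_+(dv,d\ell)=Q_s^+(S\in dv,\,L\in d\ell)\,/\,Q_s^+(S>v),\qquad v>s,
$$
does not depend on $s$. It is finite on compact sets of slopes and has no atom in $v$. The pair $(S,L)$ is distributed as the first point above $s$ of a Poisson process of intensity $\beta_+$.

Apply Lemma \ref{passage} for all rational $s'$. It shows that, given $(S,L)$, the faces before the peak are Poisson with intensity $\gamma$ on $(s,S)\times(0,\infty)$. By symmetry the same holds under $Q_s^-$, with the same $\gamma$ and some measure $\beta_-$.

Next consider any peak, of slope $S$, and let $S_k$ be the largest point of $2^{-k}{\mathbb Z}$ below $S$. By \eqref{regen}, the string after the next downcrossing of $S_k$ has law $Q^-_{S_k}$ given the past. For large $k$, this crossing comes before the next trough. Letting $k\to\infty$, we see that given the past, the whole descent after the peak follows the rule from the state $(S,-)$. Troughs are symmetric. This proves the rule of Theorem \ref{law} with $\beta_\pm$ in place of $M_\pm/\omega$. In particular, the faces cover almost every time.

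Each slope $v$ is crossed at rate $\omega(v)$ in each direction. By the compensation formula and the cycle formula, ordinary faces have mean measure $2\omega\gamma$ per unit time. Peaks and troughs have mean measures $\tilde M_\pm=\omega\beta_\pm$. It remains to prove that $\tilde M_+=M_+$, the other sign being symmetric.

\subsection{The peaks}
We first characterize peaks in terms of the path alone.

\begin{lemma}\label{peak}
Almost surely, for all $s\in J$ and $a<a'$, the interval $[a,a']$ is a peak of slope $s$ if and only if the following holds. With $z=X^s_\wedge(a)$, we have $X^s_\vee(a')=z+h$, and there are $r<a$ and $r'>a'$ such that
$$
X^s_r>z+h,\qquad X^s_{r'}<z,\qquad X^s\ge z\mbox{ on }[r,a'],\qquad X^s\le z+h\mbox{ on }[a,r'].
$$
\end{lemma}

\begin{proof}
A peak starts at an upper contact and ends at a lower contact. After it, $\eta^s$ decreases strictly until the next time $u\ge s$, which is an upper contact. At or just before that time we find $r'$. The point $r$ is found in the same way.

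Conversely, let $\vp=\eta^s-z-h/2$. Then $\vp(r)>0$ and $\vp(a')\ge0$. A negative minimum of $\vp$ on $[r,a']$ would be attained at an upper contact, by Proposition \ref{det}(3), and $\vp\ge0$ at such a contact. So $\vp\ge0$ on $[r,a']$. Similarly $\vp\le0$ on $[a,r']$. Hence $[a,a']$ lies in a peak of slope $s$. It is the whole peak by Lemma \ref{ties}(2).
\end{proof}

The processes $X^{(1)}_t=X_t$ and $X^{(2)}_t=-X_{(-t)-}$, $t\ge0$, are independent copies of $X$. For $y_1,y_2>0$, let $m_i(s)$ be the supremum of $X^{(i)}_t-st$ on $[0,y_i]$, and let $A$ be the unique solution of $m_1(A)+m_2(A)=h$. Let $\rho_i$ be the last time at which $m_i(A)$ is attained. Define the outer paths
$$
O_i=\big(X^{(i)}_{\rho_i+t}-A(\rho_i+t)-m_i(A);\ 0\le t\le y_i-\rho_i\big).
$$
Let $I$ be the event that $\rho_1,\rho_2>0$ and that $X^A$ stays in $[-m_2(A),m_1(A)]$ on $(-\rho_2,\rho_1)$. For nonnegative $f$ carried by $J\times(0,\infty)$ and nonnegative $H$, set
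$$
\Phi(f,H)=\iint E\big[1_I\,f(A,\rho_1+\rho_2)\,H(A,O_1)\,H(A,O_2)\big]\,dy_1dy_2 .
$$

{\bf Step 1: factorization.} Take for $y_1,y_2$ two independent standard exponential times. Reveal the faces of the two concave majorants in decreasing order of slope. We have $m_i(s)=\sum\ell(v-s)_+$, summed over the faces $(v,\ell)$ of the $i$th majorant. So $A$ is a stopping time for this procedure, and $I,\rho_1,\rho_2$ are known at that time.

We apply the strong Markov property of the Poisson processes of Proposition \ref{PU}. Given what has been revealed, and on $\{A=s\}$, the paths $O_1,O_2$ are independent with law ${\mathsf O}_s$. This is the law of the post-supremum path of $X^s$ on $[0,\be]$. Writing $\zeta$ for the lifetime of a path, we get
\begin{equation}\label{factor}
\Phi(f,H)=\int f(s,\ell)\,\langle H\rangle_s^2\ \Theta(ds,d\ell),\qquad\langle H\rangle_s={\mathsf O}_s\big(e^\zeta H(s,\cdot)\big),
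\end{equation}
where $\Theta(ds,d\ell)=e^\ell P(I,\,A\in ds,\,\rho_1+\rho_2\in d\ell)$ does not depend on $H$.

{\bf Step 2: a first choice of $H$.} Let $H_0=1_{\{\inf O\ge-h\}}$. By Lemma \ref{ties}(2), the times of the infimum and the supremum of $X^{A_t^+}$ on $[0,t]$ are a.s. unique. The infimum comes first, because $A_t^+$ is minimal. Conversely, a slope for which the oscillation equals $h$ and the infimum comes first is $A_t^+$.

Thus $I\cap\{H_0(O_1)H_0(O_2)=1\}$ is the event that the smallest slope $A^+$ exists for the interval $[-y_2,y_1]$ and that $0$ lies between the two extremal times. By stationarity,
\begin{equation}\label{H0}
\Phi(f,H_0)=\int_0^\infty E\big[L_t^+f(A_t^+,L_t^+)\big]\,dt=\int\ell f\,d_-^2\,dM_+ .
\end{equation}

{\bf Step 3: a second choice of $H$.} Let $\theta$ be the first passage time of $O$ below $-h$. Put $q_s(z)=P(\sup_{[0,\be]}X^s\le z)$, which is positive for $z>0$, and
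$$
H_1(s,O)=1_{\{\theta<\zeta\}}\,e^{-(\zeta-\theta)}\,/\,q_s(-O_\theta).
$$
By Lemma \ref{peak}, the integrand of $\Phi(f,H_1)$ vanishes unless $[-\rho_2,\rho_1]$ is a peak containing $0$.

Suppose that $0$ lies inside a peak of slope $s$. Let $\theta_1$ and $-\theta_2$ be the times at which $X^s$ leaves the band $[z,z+h]$ of Lemma \ref{peak}, going right and left from $0$. The pair $(y_1,y_2)$ contributes exactly when, for $i=1,2$, we have $y_i>\theta_i$ and $X^{(i)}_t-st$ sets no new record on $[\theta_i,y_i]$.

By Lemma \ref{peak}, the event $\{\theta_1<y_1,\,\theta_2<y_2\}$, and the peak on this event, are determined by $X$ on $[-y_2,y_1]$. So the strong Markov property holds at the pair $(\theta_1,\theta_2)$, by the usual dyadic approximation in both coordinates. Given the path on $[-\theta_2,\theta_1]$, the two remaining paths are independent copies of $X$. By the choice of $q_s$, each integral in $y_i$ then has conditional mean $1$. Hence $\Phi(f,H_1)$ is the expectation of $f$ at the face containing $0$, on the event that this face is a peak. That is,
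\begin{equation}\label{H1}
\Phi(f,H_1)=\int\ell f\,d\tilde M_+ .
\end{equation}

{\bf Step 4: comparison.} Fix $s\in J$ and consider a single copy of $X^s$ on $[0,y]$, with post-supremum path $O$. Let $I'$ be the event that there is no fall larger than $h$ before the supremum. By Proposition \ref{PU},
$$
\int_0^\infty E[1_{I'}H(s,O)]\,dy=C_s\langle H\rangle_s,
$$
with $C_s$ not depending on $H$. Let $D$ be the first time that $X^s$ is more than $h$ below its running supremum. For $H=H_0$, the left side is $\int P(D>y)\,dy=d_-(s)$. For $H=H_1$, it equals $1$, by the strong Markov property at $D$. Therefore $\langle H_0\rangle_s=d_-(s)\langle H_1\rangle_s$.

By \eqref{factor}, $\Phi(f,H_0)=\Phi(fd_-^2,H_1)$. Now \eqref{H0} and \eqref{H1} give $\tilde M_+=M_+$. \qed

\section{Proof of Theorem \ref{constants}}\label{s:var}

The formula for $\nu$ follows from Theorem \ref{law}; note that $\nu$ has no atom. The L.L.N. follows from Lemma \ref{transfer}(1) and the ergodic theorem.

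Put $\bar c=c-m$ and $Z=Y-m\tau$. For centered i.i.d. variables, $k^{-1/2}\sum_{i\le k}Z_i$ is tight if and only if $E(Z^2)<\infty$. By Lemma \ref{transfer}(2), it therefore suffices to prove that $E(Z^2)=\sigma^2E(\tau)$.

Run the rule of Theorem \ref{law} from $\xi_0=(s_0,+)$, where $s_0$ is the level that defines the cycles. Index it by the distance $r$ travelled by the slope. This gives a Markov process of states $\xi_r$; let $({\mathcal H}_r)$ be the filtration generated by the states and the faces. For two states $\xi,\xi'$, let $V(\xi,\xi')$ be the expected integral of $\bar c(u)$, starting from $\xi$, until the first visit to $\xi'$.

Over a cycle based at any state, $\int|\bar c(u)|$ is integrable and $\int\bar c(u)$ is centered. Moreover, any state is visited within a geometric number of cycles based at another one. By Wald's identity, $V$ is finite and
$$
V(\xi,\xi'')=V(\xi,\xi')+V(\xi',\xi'').
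$$
Indeed, the integrals on the two sides differ by a stopped sum of complete cycles based at $\xi''$. The cycle formula at level $s$ gives $V((s,+),(s,-))=g(s)$.

We next check that $V$ is regular. For $s<s'$, put $v=V((s,+),(s',+))$. Let $\pi$ be the probability, from $(s,+)$, of visiting $(s,-)$ before $(s',+)$. Then $\pi\le\beta_+((s,s')\times(0,\infty))$. Stop when the slope leaves $(s,s')$, and use $V((s,-),(s',+))=v-g(s)$. This gives
$$
(1-\pi)|v|\le\frac1{\omega(s)}\int_{(s,s')}|\bar c|\,d\nu+\pi|g(s)|.
$$
The functions $1/\omega$ and $g$ are locally bounded on $J$, because $d_\pm$ are monotone. Hence $s\mapsto V((s,+),\xi_0)$ is continuous and of locally bounded variation. By symmetry, so is $s\mapsto V((s,-),\xi_0)$.

By the Markov property, until the cycle ends,
$$
E(Z\mid{\mathcal H}_r)=\sum_{\text{faces laid up to }r}\ell\,\bar c(s)\ +\ V(\xi_r,\xi_0).
$$
This uniformly integrable martingale starts at $0$ and is c\`adl\`ag with finite variation. It jumps only at faces, by $\ell\bar c(s)-\epsilon g(s)$ at a face of type $\epsilon$. So its quadratic variation is the sum of the squares of these jumps, and
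$$
E(Z^2)=E\sum_{\text{faces of the cycle}}\big(\ell\bar c(s)-\epsilon g(s)\big)^2,
$$
whether finite or infinite. By the cycle formula and Theorem \ref{law}, the right side is $\sigma^2E(\tau)$. \qed

\section{Appendix}

Let $w$ be a c\`adl\`ag path whose jumps have modulus at most $b<h$. The facts below are standard for continuous $w$; see \cite{G07} and \cite{S18}. Note that $\vp$ is taut for $w$ if and only if $\vp^s$ is taut for $w^s$. Since $w_\wedge$ is lower semicontinuous and $w_\vee$ is upper semicontinuous, the two contact sets are closed. They are disjoint because $b<h$. So near each interior point a taut function is convex or concave.

\begin{prop}\label{det}
\begin{enumerate}
\item Two taut functions on an interval coincide if they have the same limits at its finite ends.
\item There is a Lipschitz taut function satisfying \eqref{min}. It minimizes $\int_0^Tc(\vp')$ under \eqref{min} for every convex $c$.
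\item Let $\vp$ be taut. If its minimum over $[a,a']$ is smaller than $\vp(a)$ and $\vp(a')$, it is attained at an upper contact. A component of $\{\vp'>s\}$ starts at an upper contact and ends at a lower contact, provided these ends are interior points. If both ends $a<a'$ are interior, then
$$w_\vee(a')-w_\wedge(a)=h+\vp(a')-\vp(a)>h+s(a'-a).$$
The symmetric statements hold for maxima and for $\{\vp'<s\}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Where $\vp_1>\vp_2$, the function $\vp_1$ has no lower contact and $\vp_2$ has no upper contact. So $\vp_1-\vp_2$ is locally convex there. Hence $|\vp_1-\vp_2|$ is convex. It is bounded by $h$ and vanishes at the finite ends, so it vanishes identically. If the interval is $\R$, it is constant. A nonzero constant would make both functions linear, which is impossible for the paths we consider, since they stay in no strip around a line.

(2) Near any time $t$, the constant $(w(t)+w(t-))/2$ lies strictly inside the tube. A partition of unity gives a Lipschitz function satisfying \eqref{min}. So the quadratic energy has a minimizer $\vp$. One-sided perturbations away from the contact sets show that $\vp$ is taut, and linear near $0$ and $T$. Hence $\vp'$ is bounded and piecewise monotone.

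Let $c$ be convex, with right derivative $c'$. The positive part of the measure $d(c'\circ\vp')$ is carried by the upper contacts, and its negative part by the lower contacts. For any competitor $\psi$,
$$
\int_0^T\big(c(\psi')-c(\vp')\big)\ge\int_0^Tc'(\vp')(\psi'-\vp')=-\int_0^T(\psi-\vp)\,d(c'\circ\vp')\ge0 .
$$

(3) The function $\vp$ is not locally concave at the first time it attains the minimum, nor at the left end of the component. It is not locally convex at the right end of the component.
\end{proof}

Call $\rho$ an \emph{$h$-minimum} of $w$ if there are $a<\rho<a'$ such that $w\ge w_\wedge(\rho)$ on $[a,a']$ and $w(a),w(a')>w_\wedge(\rho)+h$. An $h$-maximum is defined symmetrically.

\begin{prop}\label{knot}
In this situation, every function $\vp$ that is taut on $[a,a']$ has an upper contact at $\rho$, and attains there its minimum over $[a,a']$.
\end{prop}

\begin{proof}
We have $\vp(a),\vp(a')>w_\wedge(\rho)+h/2\ge\vp(\rho)$. So the minimum is attained at an upper contact $r\in(a,a')$. Then $\vp(r)=w_\wedge(r)+h/2\ge w_\wedge(\rho)+h/2\ge\vp(\rho)$, and all these inequalities are equalities.
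\end{proof}

\end{document}
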